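\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Noether--Castelnuovo inequalities for irregular 3-folds]
{A short proof of the Noether--Castelnuovo inequalities for irregular Gorenstein 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T.~Zhang's inequalities for a minimal Gorenstein 3-fold $X$ of general type whose Albanese fiber is a curve of genus $g$: one always has $K_X^3 \ge 4\chi(\omega_X)$, and $K_X^3 \ge 6\chi(\omega_X)$ if $g \ge 3$. The proof estimates the rank of one multiplication map by counting leading monomials.
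\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, the ground field $k$ is algebraically closed and has characteristic zero.

An irregular 3-fold has \emph{Albanese fiber dimension one} when the image of its Albanese map is a surface. By its \emph{Albanese fiber} we then mean a connected component of a general fiber of this map. Our aim is to give a direct proof of the basic lower bounds for the canonical volume of such 3-folds.

These bounds are modeled on three results about an irregular minimal surface $S$ of general type:
\begin{itemize}
\item[(1)] $K_S^2 \ge 2\chi(\omega_S)$ in all cases (Bombieri \cite{Bo});
\item[(2)] $K_S^2 \ge 3\chi(\omega_S)$ unless $S$ has a hyperelliptic Albanese pencil of genus $2$ or $3$ (Horikawa \cite{Ho});
\item[(3)] $K_S^2 \ge 4\chi(\omega_S)$ when the Albanese image is a surface (Pardini \cite{Pa}).
\end{itemize}
Barja \cite{Ba} and Zhang \cite{Zh1} extended (3) to every dimension. The 3-dimensional counterparts of (1) and (2) form the main theorem of Zhang's paper \cite[Theorem 1.3]{Zh2}. We prove it in the following form.

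\begin{theorem} \label{main}
Let $X$ be a minimal Gorenstein 3-fold of general type whose Albanese fiber is a curve of genus $g$. Then
$$
K_X^3 \ge 4\chi(\omega_X).
$$
If $g \ge 3$, then
$$
K_X^3 \ge 6\chi(\omega_X).
$$
\end{theorem}

In \cite{Zh2}, the second inequality is stated with hyperelliptic fibers of genus at most $5$ excluded. Since $g \ge 2$ and every curve of genus $2$ is hyperelliptic, Theorem \ref{main} contains that statement.

Let us recall the earlier proofs. The argument of \cite{Zh2} filters $|K_X|$ along a pencil of surfaces by repeated blow-ups. It then applies Noether and Castelnuovo type bounds on these surfaces, treats hyperelliptic and nonhyperelliptic fibers separately, and concludes by generic vanishing and a limit over \'etale covers. Barja \cite{Ba} obtained the first inequality independently, using Xiao's method and induction on the dimension. Such inductions were later streamlined with continuous rank functions by Barja, Pardini and Stoppino \cite{BPS} and by Jiang \cite{Ji}. By means of a tree-like filtration of nef divisors, Zhang \cite[Theorem 1.1]{Zh3} proved an inequality in every dimension, which for 3-folds reads
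\begin{equation} \label{clifford}
K_X^3 \ge 12\,\frac{g-1}{g+1}\,\chi(\omega_X).
\end{equation}
This covers all $g \ge 3$, so only the proof of Theorem \ref{main} is new. It has no induction on the dimension, no resolution of base loci and no discussion of hyperellipticity. It uses neither Clifford's theorem, nor any inequality for surfaces, nor generic vanishing.

\begin{remark}
Inequality \eqref{clifford} has a larger coefficient when $g \ge 4$, and it does not require $X$ to be Gorenstein. We do not reprove it, nor the results of \cite{Zh2} on Albanese dimension one.
\end{remark}

Here is the idea. By Serre duality, the two inequalities of Theorem \ref{main} say that
$$
\chi(2K_X) \ge 5\chi(K_X) \quad \mbox{and} \quad \chi(2K_X) \ge 6\chi(K_X).
$$
So we only have to produce enough bicanonical sections. Let $H$ be the pullback of a line under a surjective morphism $X \to \mathbb P^2$. We expand sections at one point of a general fiber and count leading monomials with the Brunn--Minkowski inequality in the plane. This shows that the multiplication map
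$$
H^0(K_X+3H) \otimes H^0(K_X+3H) \otimes H^0(2H) \longrightarrow H^0(2K_X+8H)
$$
has rank at least $5h^0(K_X+3H)$, and at least $6h^0(K_X+3H)$ if the components of the fiber have genus $\ge 3$. Passing to \'etale covers makes $H$ negligible.

The last step is Pardini's covering trick \cite{Pa}, which is also used in all the proofs above. Estimating a multiplication map and comparing with Riemann--Roch goes back to Castelnuovo; for bounds of this kind in maximal Albanese dimension, see \cite{BPS}. Counting sections by their leading exponents is the starting point of the theory of Newton--Okounkov bodies \cite{KK, LM}. The two combinatorial devices that we use, adding the vertices of a unit square and compressing along one direction, are taken from Green and Tao \cite[\S 2]{GT}, who trace compressions back to Freiman and to Bollob\'as and Leader.

Sections 2 and 3 fix the notation and collect standard facts. Section 4 contains the count of monomials. We apply it to 3-folds over $\mathbb P^2$ in Section 5, and deduce Theorem \ref{main} in Section 6.

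\section{Notations}
A \emph{minimal Gorenstein 3-fold of general type} is a normal projective 3-fold $X$ with terminal singularities such that $K_X$ is Cartier, nef and big. We do not need $\mathbb Q$-factoriality. The singularities of $X$ are isolated and rational, and in particular Cohen--Macaulay \cite[Chapter 5]{KM}. For a Cartier divisor $D$ we write $\chi(D)=\chi(\mathcal O_X(D))$.

Let $\alpha: X \to A$ be the Albanese morphism, let $q=\dim A$, and let $\mu_d$ be multiplication by $d \ge 1$ on $A$. The \emph{$d$-th Albanese lifting} $X_d$ is defined by the Cartesian square
$$
\xymatrix{X_d \ar[r]^{\phi_d} \ar[d]_{\alpha_d} & X \ar[d]^{\alpha} \\
A \ar[r]^{\mu_d} & A.}
$$
We fix a symmetric very ample line bundle $L$ on $A$ and put $H_d=\alpha_d^*L$.

The cardinality of a finite set $E$ is written $|E|$. For subsets $E, E'$ of an abelian group, $E+E'=\{u+v : u \in E,\ v \in E'\}$. Finally, $Q=\{0,1\}^2 \subset \mathbb Z^2$.

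\section{Preliminaries}
In this section, $X$ is a minimal Gorenstein 3-fold of general type. We will use the vanishing theorems of Kawamata--Viehweg \cite[Theorem 4.3.1]{La} and Koll\'ar \cite[Theorem 2.1]{Ko} in the following form.

\begin{theorem} \label{vanishing}
The following statements hold.
\begin{itemize}
\item[(1)] If $D$ is a nef and big Cartier divisor on $X$, then $H^i(K_X+D)=0$ for $i>0$.
\item[(2)] If $f: X \to \mathbb P^2$ is a surjective morphism, then $R^jf_*\omega_X=0$ for $j \ge 2$, and
$$
H^i\big(\mathbb P^2, (R^jf_*\omega_X)(t)\big)=0 \quad \mbox{for all } i>0,\ j \ge 0,\ t>0.
$$
\end{itemize}
\end{theorem}

The references treat smooth varieties. One applies them to a resolution $\sigma: X' \to X$, for which $\sigma_*\omega_{X'}=\omega_X$ and $R^i\sigma_*\omega_{X'}=0$ for $i>0$.

\begin{lemma} \label{rr}
We have $K_X^3=2\chi(2K_X)-6\chi(K_X)$.
\end{lemma}

\begin{proof}
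The function $P(t)=\chi(tK_X)$ is a cubic polynomial with leading coefficient $K_X^3/6$. Its third difference is therefore
$$
K_X^3=P(2)-3P(1)+3P(0)-P(-1).
$$
Serre duality gives $P(0)=-P(1)$ and $P(-1)=-P(2)$.
\end{proof}

The next lemma is the covering trick.

\begin{lemma} \label{limit}
Each $X_d$ is a minimal Gorenstein 3-fold of general type. For all integers $m$ and $t$,
$$
\lim_{d \to \infty} \frac{\chi(mK_{X_d}+tH_d)}{d^{2q}}=\chi(mK_X).
$$
\end{lemma}

\begin{proof}
We have $\phi_{d*}\mathcal O_{X_d}=\bigoplus_\eta \alpha^*\eta$, where $\eta$ runs over the $d^{2q}$ elements of $\Pic^0(A)$ killed by $d$. As $\alpha^*$ is injective on $\Pic^0(A)$, we get $h^0(\mathcal O_{X_d})=1$. So $X_d$ is a connected \'etale cover of $X$, which gives the first assertion. Twisting by $\alpha^*\eta$ does not change Euler characteristics, so we also get $\chi(\phi_d^*D)=d^{2q}\chi(D)$ for every Cartier divisor $D$ on $X$.

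Fix $m$ and consider the polynomials $P_d(t)=\chi(mK_{X_d}+tH_d)$. Since $L$ is symmetric, $\mu_d^*L \cong L^{\otimes d^2}$, and so $\phi_d^*H_1 \sim d^2H_d$. Thus $P_d(d^2t)=d^{2q}P_1(t)$ for all integers $t$, hence identically in $t$. It follows that
$$
P_d(t)/d^{2q}=P_1(t/d^2),
$$
and this tends to $P_1(0)=\chi(mK_X)$.
\end{proof}

\section{Linear series in local coordinates}
In this section, we bound from below the number of independent products of power series. Recall the Brunn--Minkowski inequality in the plane (see \cite{Ga}): for nonempty compact sets $M, M' \subset \mathbb R^2$, convex or not,
$$
\sqrt{\area(M+M')} \ge \sqrt{\area(M)}+\sqrt{\area(M')}.
$$
As in \cite[\S 2]{GT}, it has a discrete consequence.

\begin{lemma} \label{bm}
For nonempty finite sets $E, E' \subset \mathbb Z^2$, we have
$$
|E+E'+Q| \ge \big(\sqrt{|E|}+\sqrt{|E'|}\big)^2.
$$
\end{lemma}

\begin{proof}
The sets $M=E+[0,1]^2$ and $M'=E'+[0,1]^2$ have areas $|E|$ and $|E'|$. Their sum is $(E+E'+Q)+[0,1]^2$, which has area $|E+E'+Q|$.
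\end{proof}

\begin{prop} \label{count}
Let $W \subset k[[x,y,z]]$ be a finite-dimensional subspace, and let $r$ be the dimension of its image in $k[[z]]$ under $x=y=0$. Let $V$ be the span of the products
$$
x^ay^bss', \qquad (a,b) \in Q, \quad s, s' \in W.
$$
Then $\dim V \ge 5\dim W$ if $r \ge 2$, and $\dim V \ge 6\dim W$ if $r \ge 3$.
\end{prop}

\begin{proof}
For a power series $s \ne 0$, let $\nu(s)$ be the lexicographically smallest triple $(a,b,c)$ such that $x^ay^bz^c$ occurs in $s$. Then $\nu(ss')=\nu(s)+\nu(s')$. By Gaussian elimination, $\nu$ takes exactly $\dim U$ values on the nonzero elements of any finite-dimensional subspace $U$.

For $u \in \mathbb Z^2$ and $i \ge 0$, put
$$
E(u)=\{c : (u,c) \in \nu(W \setminus \{0\})\}, \qquad E_i=\{u \in \mathbb Z^2 : |E(u)|>i\}.
$$
Define $F(u)$ and $F_i$ in the same way, with $V$ in place of $W$. Then
$$
\dim W=\sum_{i \ge 0}|E_i|, \qquad \dim V=\sum_{i \ge 0}|F_i|.
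$$
If $s(0,0,z) \ne 0$, then $\nu(s)=(0,0,\ord_z s(0,0,z))$. Hence $|E(0)| \ge r$, and the largest index $n$ with $E_n \ne \emptyset$ satisfies $n \ge r-1$. Write $e_i=\sqrt{|E_i|}$, so that
$$
e_0 \ge \cdots \ge e_n>0, \qquad \dim W=e_0^2+\cdots+e_n^2.
$$

By the definition of $V$, we have $F(u+v+w) \supseteq E(u)+E(v)$ for all $u,v \in \mathbb Z^2$ and $w \in Q$. Any nonempty finite sets $I, J \subset \mathbb Z$ satisfy $|I+J| \ge |I|+|J|-1$. Therefore $F_{i+j} \supseteq E_i+E_j+Q$, and Lemma \ref{bm} gives
\begin{equation} \label{sum}
|F_{i+j}| \ge (e_i+e_j)^2 \qquad (0 \le i,j \le n).
\end{equation}
In particular, $|F_0| \ge 4e_0^2$, and
\begin{equation} \label{pair}
|F_{2i-1}|+|F_{2i}| \ge (e_{i-1}+e_i)^2+4e_i^2 \ge e_{i-1}^2+7e_i^2 \qquad (1 \le i \le n).
\end{equation}
If $r \ge 2$, then $n \ge 1$, and adding these inequalities yields
$$
\dim V \ge 5e_0^2+7(e_1^2+\cdots+e_n^2) \ge 5\dim W.
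$$

If $r \ge 3$, then $n \ge 2$, so we may apply \eqref{sum} to both $(i,j)=(0,2)$ and $(i,j)=(1,1)$. Since $\max\{a^2,b^2\} \ge a^2-ab+b^2$ for all real $a,b \ge 0$, we obtain
$$
|F_2| \ge \max\{e_0^2,\,4e_1^2\} \ge e_0^2-2e_0e_1+4e_1^2.
$$
Together with $|F_0| \ge 4e_0^2$ and $|F_1| \ge (e_0+e_1)^2$, this gives
$$
|F_0|+|F_1|+|F_2| \ge 6e_0^2+5e_1^2.
$$
Adding \eqref{pair} for $2 \le i \le n$, we conclude that
\[
\dim V \ge 6e_0^2+6e_1^2+7(e_2^2+\cdots+e_n^2) \ge 6\dim W. \qedhere
\]
\end{proof}

\section{A relative Noether inequality}
The following result takes the place of the relative Noether inequalities in \cite[\S 5]{Zh2}. Here $X$ need not be irregular, and the fibers of $f$ need not be connected.

\begin{theorem} \label{relative}
Let $X$ be a minimal Gorenstein 3-fold of general type, let $f: X \to \mathbb P^2$ be a surjective morphism, and put $H=f^*\mathcal O(1)$. Let $g$ be the genus of a connected component of a general fiber of $f$. Then $g \ge 2$ and
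$$
\chi(2K_X+8H) \ge c_g\,\chi(K_X+3H),
$$
where $c_2=5$ and $c_g=6$ for $g \ge 3$.
\end{theorem}

\begin{proof}
Choose a general point $o \in \mathbb P^2$. Since $X$ has isolated singularities, $f$ is smooth over a neighborhood of $o$ by generic smoothness. Let $C$ be a connected component of $f^{-1}(o)$. Then $K_X|_C=K_C$. As $K_X$ is big and $C$ passes through a general point of $X$, we have $\deg K_C>0$, that is, $g \ge 2$.

By Theorem \ref{vanishing} (2), $H^i((f_*\omega_X)(3-i))=0$ for $i=1,2$. So $(f_*\omega_X)(3)$ is $0$-regular, and hence globally generated by Mumford's theorem \cite[Theorem 1.8.3]{La}. Its fiber at the general point $o$ is $H^0(\omega_{f^{-1}(o)})$, which has $H^0(K_C)$ as a direct summand. Therefore the restriction map
\begin{equation} \label{restriction}
H^0(K_X+3H) \longrightarrow H^0(K_C)
\end{equation}
is surjective.

Take homogeneous coordinates $T_0,T_1,T_2$ with $o=[1:0:0]$, and put $x=f^*(T_1/T_0)$ and $y=f^*(T_2/T_0)$. Fix a point $p \in C$. Since $f$ is smooth at $p$, we can complete $x,y$ to local coordinates $x,y,z$ at $p$, and $C$ is defined near $p$ by $x=y=0$. Near $p$, trivialize $H$ by $f^*T_0$ and $K_X$ by any local generator. Taylor expansion then embeds each $H^0(mK_X+tH)$ in $k[[x,y,z]]$, compatibly with products.

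Apply Proposition \ref{count} to $W=H^0(K_X+3H)$. A section of $K_C$ is determined by its expansion at $p$, so the surjectivity of \eqref{restriction} gives $r=g$. The series $1,x,y,xy$ belong to $H^0(2H)$, as they come from $T_0^2$, $T_0T_1$, $T_0T_2$, $T_1T_2$. Thus $V \subseteq H^0(2K_X+8H)$, and
$$
h^0(2K_X+8H) \ge c_g\,h^0(K_X+3H).
$$

The left-hand side equals $\chi(2K_X+8H)$ by Theorem \ref{vanishing} (1). By Theorem \ref{vanishing} (2) and the Leray spectral sequence,
$$
H^j(K_X+3H)=H^0\big((R^jf_*\omega_X)(3)\big)=0 \qquad (j \ge 2).
$$
Hence $h^0(K_X+3H) \ge \chi(K_X+3H)$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
Embed $A$ in a projective space by $|L|$. For each $d$, a general linear projection restricts to a finite surjective morphism from the surface $\alpha_d(X_d)$ to $\mathbb P^2$. Composing it with $\alpha_d$, we get a surjective morphism
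$$
f_d: X_d \longrightarrow \mathbb P^2, \qquad f_d^*\mathcal O(1)=H_d.
$$
A general fiber of $f_d$ is a disjoint union of general fibers of $\alpha_d$, and $\phi_d$ maps each of these isomorphically onto a general fiber of $\alpha$. So its connected components have genus $g$.

Theorem \ref{relative}, applied to $f_d$, shows that $g \ge 2$ and
$$
\chi(2K_{X_d}+8H_d) \ge c_g\,\chi(K_{X_d}+3H_d).
$$
Divide by $d^{2q}$ and let $d$ tend to infinity. By Lemma \ref{limit}, we obtain $\chi(2K_X) \ge c_g\,\chi(K_X)$. Lemma \ref{rr} now gives
$$
K_X^3=2\chi(2K_X)-6\chi(K_X) \ge (2c_g-6)\,\chi(\omega_X).
$$
The coefficient is $4$ for $g=2$ and $6$ for $g \ge 3$. In the latter case $K_X^3 \ge 4\chi(\omega_X)$ holds as well, because $K_X^3>0$. \qed

\begin{thebibliography}{BPS}

\bibitem{Ba}
M. A. Barja, \textit{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. \textbf{164} (2015), 541--568.

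\bibitem{BPS}
M. A. Barja, R. Pardini, L. Stoppino, \textit{Linear systems on irregular varieties}, \href{https://arxiv.org/abs/1606.03290}{arXiv:1606.03290}.

\bibitem{Bo}
E. Bombieri, \textit{Canonical models of surfaces of general type}, Publ. Math. IHES \textbf{42} (1973), 171--219.

\bibitem{Ga}
R. J. Gardner, \textit{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem{GT}
B. Green, T. Tao, \textit{Compressions, convex geometry and the Freiman--Bilu theorem}, Q. J. Math. \textbf{57} (2006), 495--504.

\bibitem{Ho}
E. Horikawa, \textit{Algebraic surfaces of general type with small $c_1^2$. V}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 745--755.

\bibitem{Ji}
Z. Jiang, \textit{On Severi type inequalities}, \href{https://arxiv.org/abs/1901.11207}{arXiv:1901.11207}.

\bibitem{KK}
K. Kaveh, A. G. Khovanskii, \textit{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

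\bibitem{Ko}
J. Koll\'ar, \textit{Higher direct images of dualizing sheaves. I}, Ann. of Math. (2) \textbf{123} (1986), 11--42.

\bibitem{KM}
J. Koll\'ar, S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem{La}
R. Lazarsfeld, \textit{Positivity in algebraic geometry. I}, Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, 2004.

\bibitem{LM}
R. Lazarsfeld, M. Musta\c{t}\u{a}, \textit{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem{Pa}
R. Pardini, \textit{The Severi inequality $K^2 \ge 4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. \textbf{159} (2005), 669--672.

\bibitem{Zh1}
T. Zhang, \textit{Severi inequality for varieties of maximal Albanese dimension}, \href{https://arxiv.org/abs/1303.4043}{arXiv:1303.4043}.

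\bibitem{Zh2}
T. Zhang, \textit{Geography of irregular Gorenstein 3-folds}, \href{https://arxiv.org/abs/1309.6302}{arXiv:1309.6302}.

\bibitem{Zh3}
T. Zhang, \textit{Relative Clifford inequality for varieties fibered by curves}, \href{https://arxiv.org/abs/1706.06523}{arXiv:1706.06523}.

\end{thebibliography}
\end{document}
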